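\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{reminder}[theorem]{Reminder}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\ch}{ch}
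\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Dirac operators with a gap at infinity and Llarull rigidity on complements of thin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov asked whether Llarull's theorem persists for complete metrics on the complement of a small closed subset $Z$ of the sphere when the Levi-Civita connection has non-trivial holonomy along $Z$, for example when $Z$ is a generic closed curve. We show that it does, in every dimension $n\ge3$, for every $Z$ of vanishing two-dimensional Hausdorff measure. The exponent two is optimal.

The result holds for area non-increasing maps from complete spin manifolds, and it has a counterpart for the comparison manifolds of Goette and Semmelmann. We also determine exactly which spherical balls carry a larger complete metric of scalar curvature at least $n(n-1)$.
\end{abstract}

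\maketitle
\tableofcontents

\section{Introduction and summary}

Which closed sets can be deleted from the round sphere without making room for a complete metric that is larger and has at least the same scalar curvature? If nothing is deleted, there is no room, by a theorem of Llarull.

Let $\Sp^n\subset\R^{n+1}$ be the unit sphere. A smooth map $f$ is \emph{area non-increasing} if the operator norm of $\Lambda^2df$ is at most $1$ everywhere.

\begin{theorem}[\cite{Lla}]\label{thm:Llarull}
Let $(M,g)$ be a closed connected spin manifold of dimension $n\ge3$ with $\scal_g\ge n(n-1)$. Then every area non-increasing map $M\to\Sp^n$ of non-zero degree is an isometry.
\end{theorem}

Goette and Semmelmann \cite{GS} replaced the sphere by manifolds with non-negative curvature operator and non-zero Euler characteristic. Listing \cite{Lis} found a scale invariant form of the hypotheses. For distance non-increasing maps, the spin condition has recently been removed \cite{WWXZ}.

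For a non-empty closed set $Z\subset\Sp^n$, consider the following statement.
\begin{itemize}
\item[$(\star)$] There is no complete metric $g$ on $\Sp^n\setminus Z$ with $\scal_g\ge n(n-1)$ and $g\ge g_{\Sp^n}$ on $2$-vectors.
\end{itemize}
Gromov \cite[Section 4]{Gro} observed that Llarull's argument gives $(\star)$ if $Z$ is \emph{LC-negligible}, that is, if the Levi-Civita connection is trivial along $Z$. Finite sets and trees are examples. He also pointed out that $(\star)$ fails for the $2$-skeleton of a sufficiently fine triangulation. The range in between is the subject of Problem $\mathrm D_1$ in \cite{Gro}, which we paraphrase for the sphere.

\begin{problem}[Gromov]\label{problem}
Does $(\star)$ hold for small sets that are not LC-negligible, such as generic smooth closed curves? What is the role of the Hausdorff dimension of $Z$?
\end{problem}

We know of the following work in this direction.
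\begin{enumerate}[label=$\triangleright$]
\item The closest result is due to Orikasa \cite{Ori}. It treats a smooth circle in $\Sp^n$, for $n>4$ divisible by $4$ and $g\ge g_{\Sp^n}$. It assumes that the $2$-chains spanning the circle have large $g$-area compared with its holonomy.
\item Zhang \cite{Zha} and Li, Su, Wang and Zhang \cite{LSWZ} study complete manifolds and maps that are locally constant at infinity. Here no holonomy occurs.
\item Incomplete metrics are treated for antipodal punctures \cite{BBHW}, for $L^\infty$-metrics \cite{CLZ,WWX}, and for cone-like singularities \cite{CHSS,Sch}.
\end{enumerate}
We solve Problem \ref{problem} with no assumption on the holonomy or on the regularity of $Z$.

\begin{reminder}
Let $f\colon M\to N$ be a smooth map of oriented $n$-manifolds, with $N$ closed. Its \emph{limit set} $Z(f)$ consists of all limits of sequences $f(x_k)$, where $x_k$ leaves every compact subset of $M$. This set is compact, and $f$ is proper over its complement. Hence the degree $\deg(f,p)$ is defined for $p\notin Z(f)$ and is locally constant in $p$.

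A current $T$ is \emph{normal} if both $T$ and $\partial T$ have finite mass.
\end{reminder}

\begin{definition}
A compact subset of $N$ is \emph{thin} if it supports no non-zero normal $2$-current.
\end{definition}

By Lemma \ref{lem:examples}, a compact set is thin if its Hausdorff measure $\mathcal H^2$ vanishes, or if it contains no non-constant rectifiable curve. Thus all piecewise smooth graphs are thin, and so are all Cantor sets, even those of positive volume. Define $r_n\in(0,\frac\pi2)$ by
\[
\sin^2r_n=\frac{n-2}{n}.
\]

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a complete connected spin manifold of dimension $n\ge3$ with $\inf\scal_g>0$. Let $f\colon M\to\Sp^n$ be a smooth map with
\[
\scal_g\ge n(n-1)\,|\Lambda^2df| .
\]
Assume that $\deg(f,p)\neq0$ for some $p\notin Z(f)$, and that $Z(f)\cap\bar B_r(p)$ is thin for some $r>r_n$.

Then $M$ is compact, and $f$ is an isometry after multiplying $g$ by a constant.
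\end{theorem}

\begin{corollary}\label{cor:star}
Let $n\ge3$. Then $(\star)$ holds for every non-empty closed set $Z\subset\Sp^n$ with $\mathcal H^2(Z)=0$.
\end{corollary}

By Gromov's example, $\mathcal H^2(Z)=0$ cannot be weakened to $\mathcal H^2(Z)<\infty$. The radius $r_n$ is optimal as well.

\begin{corollary}\label{cor:ball}
Let $n\ge3$ and $0<r\le\pi$. The open ball of radius $r$ in $\Sp^n$ carries a complete metric $g$ with $\scal_g\ge n(n-1)$ and $g\ge g_{\Sp^n}$ on $2$-vectors if and only if $r\le r_n$.
\end{corollary}

Gromov posed his problem for more general comparison manifolds. For these we prove the following.

\begin{theorem}\label{thm:GS}
Let $N$ be a closed connected oriented Riemannian $n$-manifold with non-negative curvature operator, $0<2\Ric_N<\scal_N$ and $\chi(N)\ne0$. Let $(M,g)$ be a complete connected oriented $n$-manifold with $\inf\scal_g>0$. Let $f\colon M\to N$ be a smooth map with $w_2(M)=f^*w_2(N)$ and
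\[
\scal_g\ge(\scal_N\circ f)\,|\Lambda^2df| .
\]
Assume that $Z(f)$ is thin and that $\deg(f,p)\ne0$ for some $p\notin Z(f)$. Assume also that $df$ is bounded or that the curvature operator of $N$ is positive.

Then $M$ is compact, and $f$ is a Riemannian covering after multiplying $g$ by a constant.
\end{theorem}

For example, this applies to $1$-Lipschitz maps to symmetric spaces of compact type with $\chi\neq0$ and dimension at least $4$. Our proofs use the spin condition and the bound $\inf\scal_g>0$. We do not know whether these can be dropped.

The strategy comes from the work of Cecchini, Hanke, Schick and Sch\"onlinner \cite{CHSS} on cone-like singularities. There, too, the sharp estimate leaves no room to flatten the twist bundle near the singular set. They keep the curved bundle and obtain a spectral gap on the link from the scalar curvature bound. Only afterwards, in order to compute the index, do they deform to a twist that is flat near the tips. That deformation may violate the sharp estimate, as long as it preserves the gap. We replace the cone tip by the part of $M$ that lies over a small neighborhood of $Z(f)$. Two new difficulties arise.
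\begin{enumerate}[label=$\triangleright$]
\item Near a cone tip the link operator dominates any bounded twist. On a complete end only the scalar curvature $n(n-1)$ is available. So the holonomy must be removed through connections that obey the sharp curvature bound along $Z(f)$.
\item Since $df$ need not be bounded, a small change of connection on the target can be an unbounded perturbation of the Dirac operator. The deformation theory of \cite{CHSS} needs a common domain and does not apply.
\end{enumerate}

Section \ref{sec:gap} deals with the second point in an abstract setting. Section \ref{sec:conn} deals with the first: along a thin set, the curvature of any connection can be almost cancelled by a $C^0$-small perturbation. In odd dimensions we use the connections on the slices of a spherical suspension and their spectral flow, as in \cite{LSW,Bar,CHSS}. The theorems are proved in Section \ref{sec:rigid}.

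\section{Dirac operators with a gap at infinity}\label{sec:gap}

\subsection{Definition, continuity of the small eigenvalues}

Let $(M,g)$ be a complete connected Riemannian $n$-manifold, let $S\to M$ be a Hermitian Clifford bundle, and let $Q$ be a compact cube. Let $(\nabla^q)_{q\in Q}$ be metric Clifford connections on $S$ whose coefficients are smooth on $Q\times M$. We impose no growth condition.

The Dirac operators $\D_q$ are essentially self-adjoint on $C_c^\infty(M,S)$, see \cite[Theorem 1.17]{GL}. We use the same symbols for their closures and write
\[
\D_q^2=(\nabla^q)^*\nabla^q+W_q .
\]

\begin{definition}
The family has \emph{gap $\delta>0$ at infinity} if there is a compact set $K\subset M$ such that $W_q\ge\delta^2$ on $M\setminus K$ for all $q\in Q$.
\end{definition}

The continuity in the next proposition is of the kind studied by Wahl \cite{Wah}.

\begin{proposition}\label{prop:cont}
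Assume that the family has gap $\delta$ at infinity, and let $0<\delta'<\delta$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\|\psi_k\|=1$, $|\mu_k|\le\delta'$ and $\|(\D_{q_k}-\mu_k)\psi_k\|\to0$. Then a subsequence of $(\psi_k)$ converges in $L^2$.
\item The spectrum of $\D_q$ in $[-\delta',\delta']$ consists of eigenvalues, whose total multiplicity is bounded independently of $q$.
\item For $\varphi\in C_c(-\delta,\delta)$, the map $q\mapsto\varphi(\D_q)$ is continuous in the trace norm.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta>0$. By completeness there is a smooth $\zeta\colon M\to[0,1]$ that vanishes near $K$, equals $1$ outside a compact set, and has $|d\zeta|\le\eta$. The Weitzenb\"ock formula gives $\delta\|\zeta\psi\|\le\|\D_q(\zeta\psi)\|$ for $\psi\in C_c^\infty$, hence for all $\psi$ in the domain. Therefore
\[
\delta\|\zeta\psi_k\|\le\delta'\|\zeta\psi_k\|+\eta+o(1),\qquad\text{so}\qquad\limsup_k\|\zeta\psi_k\|\le\frac{\eta}{\delta-\delta'} .
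\]
On compact sets the $\psi_k$ are bounded in $H^1$ by the elliptic estimate. Since $\eta$ is arbitrary, Rellich's theorem proves (a).

By (a) and Weyl's criterion there is no essential spectrum in $[-\delta',\delta']$. Moreover, the unit eigensections with eigenvalue in this interval, taken over all $q$, form a precompact set. Such a set does not contain arbitrarily large orthonormal systems. This proves (b).

For (c) we may take $\varphi$ real. Let $q_k\to q$ and put $T_k=\varphi(\D_{q_k})-\varphi(\D_q)$. The operators $\D_{q_k}$ converge to $\D_q$ on the common core $C_c^\infty$, hence in the strong resolvent sense. So $T_k\to0$ strongly, and therefore uniformly on compact subsets of $L^2$. By (a) and (b), the images of the unit ball under all $T_k$ lie in one compact set. Thus $\|T_k\|^2=\|T_k^2\|\to0$. The ranks of the $T_k$ are bounded, so the convergence holds in the trace norm.
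\end{proof}

\subsection{Index and spectral flow}

\begin{corollary}\label{cor:index}
Assume that the family has a gap at infinity and that all $\D_q$ anticommute with a grading $\gamma$ of $S$. Then the graded index of $\D_q$ does not depend on $q$.
\end{corollary}

\begin{proof}
Let $\varphi\in C_c(-\delta,\delta)$ with $\varphi(0)=1$. Then $\ind\D_q=\Tr(\gamma\varphi(\D_q))$, which is continuous in $q$.
\end{proof}

Next, let $Q=[-1,1]$. We call a family with gap $\delta$ at infinity a \emph{loop} if $\D_{-1}$ and $\D_1$ are unitarily equivalent. Choose a smooth $\beta\colon\R\to[0,1]$ that equals $0$ near $(-\infty,-\delta]$ and $1$ near $[\delta,\infty)$. We define the spectral flow $\sfl(\D_s)$ as the winding number of
\[
s\longmapsto\det\exp\bigl(2\pi i\,\beta(\D_s)\bigr)\in U(1).
\]
By Proposition \ref{prop:cont}, applied to $e^{2\pi i\beta}-1$, this is a continuous closed curve. The winding number does not depend on $\beta$, since the possible choices form a convex set.

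\begin{corollary}\label{cor:sf}
The spectral flow of a loop is invariant under homotopies of loops that have a gap at infinity as two-parameter families. It vanishes if all $\D_s$ are injective.
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{prop:cont} (c). If all $\D_s$ are injective, then by parts (a) and (b) a fixed interval around $0$ is free of spectrum. Choosing $\beta'$ with support in this interval makes the curve constant.
\end{proof}

The following is an odd version of the relative index theorem. Its proof uses a trace formula in the manner of Getzler \cite{Get}.

\begin{proposition}\label{prop:oddrel}
Let $M$ be spin and of odd dimension, with $\inf\scal_g>0$. Let $u\colon M\to U(k)$ be smooth and equal to $1$ outside a compact set $K$. Let $(A_s)$ be a smooth path of unitary connections on $M\times\C^k$ from $A_{-1}=u^{-1}\circ d\circ u$ to $A_1=d$, all equal to $d$ outside $K$.

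Then the twisted Dirac operators $\D_s$ form a loop, and
\[
\sfl(\D_s)=\pm\int_M\hat A(M)\wedge\ch(u),
\]
where $\ch(u)$ is the odd Chern character form and the sign depends only on conventions.
\end{proposition}

\begin{proof}
Outside $K$ we have $W_s=\frac14\scal_g$, so the family is a loop. Write $m$ for the right hand side. The derivative $\dot\D_s$ is a bundle endomorphism supported in $K$. By elliptic regularity, $\dot\D_s(\D_s+i)^{-n-1}$ is of trace class, uniformly in $s$. Hence
\[
J(h)=\int_{-1}^1\Tr\bigl(\dot\D_s\,h(\D_s)\bigr)\,ds
\]
is a continuous functional on Schwartz functions. First order perturbation theory for the eigenvalues in the gap gives $J(\beta')=\sfl(\D_s)$. It therefore suffices to prove
\begin{equation}\label{eq:J}
J(h)=m\int_\R h .
\end{equation}

If $M$ is closed, the spectral flow equals $m$ by \cite[Section 7]{APS}. The ordered eigenvalues are then Lipschitz functions with $\mu_j(1)=\mu_{j+m}(-1)$. For $h\in C_c^\infty(\R)$, the sum $J(h)=\sum_j\int h(\mu_j)\dot\mu_j\,ds$ telescopes to $m\int h$. By density, \eqref{eq:J} holds for all Schwartz functions.

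In general, suppose first that the Fourier transform of $h$ is supported in $[-T,T]$. By finite propagation speed, $J(h)$ depends only on the $(T+1)$-neighborhood of $K$. Embed this neighborhood isometrically in a closed spin manifold, obtained by doubling a larger compact domain. Extend $u$ by $1$ and $A_s$ by $d$. This changes neither $J(h)$ nor $m$, so \eqref{eq:J} holds. Such $h$ are dense in the Schwartz space.
\end{proof}

\section{Admissible connections}\label{sec:conn}

\subsection{The curvature term}

Both main theorems fit into the following setting.

\begin{setup}\label{setup}
\leavevmode
\begin{enumerate}[label=$\triangleright$]
\item $N$ is a closed connected oriented Riemannian manifold of dimension $n\ge3$ with curvature operator $R\ge0$ and $0<2\Ric_N<\scal_N$. If $n$ is even, then $\chi(N)\ne0$. If $n$ is odd, then $N=\Sp^n$.
\item $(M,g)$ is a complete connected oriented $n$-manifold with $\inf\scal_g>0$.
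\item $f\colon M\to N$ is smooth, $w_2(M)=f^*w_2(N)$, and $\scal_g\ge(\scal_N\circ f)|\Lambda^2df|$.
\item $Z=Z(f)$, and $p\in N\setminus Z$ satisfies $\deg(f,p)\ne0$. We fix a small closed geodesic ball $B\subset N\setminus Z$ around $p$.
\item $E=TN$ if $n$ is even, and $E=TN\oplus\R=\Sp^n\times\R^{n+1}$ if $n$ is odd.
\end{enumerate}
\end{setup}

Define $\lambda>0$ by $\scal_g=\lambda^2\,\scal_N\circ f$. Then $\inf\lambda>0$, and $L_f:=\lambda^{-1}df$ satisfies $|\Lambda^2L_f|\le1$.

Let $S_M$ and $\Sigma^\pm$ be the spinor bundle of $M$ and the half-spinor bundles of $E$. These may exist only locally, but $S_M\otimes f^*\Sigma^\pm$ exist globally. For a metric connection $A$ on $E$, let $\D_A$ be the twisted Dirac operator on
\[
S_M\otimes f^*(\Sigma^+\oplus\Sigma^-)\quad(n\text{ even}),\qquad S_M\otimes f^*\Sigma^+\quad(n\text{ odd}).
\]
In the even case we use the tensor product grading.

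Let $F\in\Lambda^2T_y^*N\otimes\so(E_y)$ and let $L\colon\R^n\to T_yN$ be linear. Let $\sigma\colon\so(E_y)\to\C l(E_y)$ be the spin representation. We put
\[
c(F,L)=\sum_{i<j}e_ie_j\otimes\sigma\bigl(F(Le_i,Le_j)\bigr),\qquad
\kappa(F)=4\sup_{|\Lambda^2L|\le1}\|c(F,L)\|,
\]
using the $C^*$-norm of $\C l_n\otimes\C l(E_y)$. The supremum is finite because $c(F,L)$ is linear in $\Lambda^2L$. Thus $\kappa$ is a fibrewise norm, invariant under isometries of $T_yN$ and of $E_y$. If $F_A$ is the curvature of $A$, the Schr\"odinger--Lichnerowicz formula says that the Weitzenb\"ock term of $\D_A$ is
\begin{equation}\label{eq:W}
W_A=\tfrac14\scal_g+\lambda^2c(F_A,L_f)\ \ge\ \tfrac14\lambda^2\,\bigl(\scal_N-\kappa(F_A)\bigr)\circ f .
\end{equation}

\begin{definition}
A metric connection $A$ on $E$ is \emph{admissible} if $\kappa(F_A)<\scal_N$ at every point of $Z$.
\end{definition}

Nothing is required away from $Z$. For a smooth family of admissible connections over a cube, the inequality holds with a uniform margin on an open set $U\supset Z$. The set $f^{-1}(N\setminus U)$ is compact. By \eqref{eq:W}, \emph{the Dirac operators of an admissible family have a gap at infinity}.

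The next two lemmas follow Goette and Semmelmann \cite[Section 1]{GS}. We identify an algebraic curvature tensor $P$ on $T_yN$ with its curvature operator, so that $\scal(P)=2\tr P$. We also regard it as a $2$-form with values in $\so(T_yN)\subset\so(E_y)$. Put $\tr_LP=\tr\bigl((\Lambda^2L)^*P\,\Lambda^2L\bigr)$.

\begin{lemma}\label{lem:GS}
If $P\ge0$, then $4\|c(P,L)\|\le\tr P+\tr_LP$. In particular, $\kappa(P)\le\scal(P)$.
\end{lemma}

\begin{proof}
Write $P=\sum_k\omega_k\otimes\omega_k$. The Bianchi identity says that $\sum_k\omega_k\wedge\omega_k=0$. Let $a_k$ and $b_k$ be Clifford multiplication by $L^*\omega_k$ in the first factor and by $\omega_k$ in the second. They are skew-adjoint, they commute, and $c(P,L)=-\frac12\sum_k a_kb_k$.

The Clifford square of a $2$-form $\omega$ is $-|\omega|^2+\omega\wedge\omega$. Hence $-\sum a_k^2=\tr_LP$ and $-\sum b_k^2=\tr P$. The first claim now follows from $(a_k\pm b_k)^2\le0$. For the second, note that $\tr_LP\le\tr P$ if $|\Lambda^2L|\le1$.
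\end{proof}

Define a continuous function $w\ge0$ on $M$ by
\[
w=\tfrac14\lambda^2\bigl(\tr R-\tr_{L_f}R\bigr).
\]
Lemma \ref{lem:GS} gives
\begin{equation}\label{eq:w}
\tfrac14\scal_g-\lambda^2\|c(R,L_f)\|\ge w .
\end{equation}

\begin{lemma}\label{lem:equality}
If $w\equiv0$, then $M$ is compact, $\lambda$ is constant, and $f\colon(M,\lambda^2g)\to N$ is a Riemannian covering.
\end{lemma}

\begin{proof}
Let $\mu_i$ be the singular values of $L_f$ at a point, and let $K_{ij}\ge0$ be the sectional curvatures in a corresponding frame of $TN$. Then $\sum_{i<j}(1-\mu_i^2\mu_j^2)K_{ij}=0$, so $\mu_i\mu_j=1$ whenever $K_{ij}>0$.

Fix $k$. Since $2\Ric_N<\scal_N$, there are $i,j\ne k$ with $K_{ij}>0$. One of $\mu_i,\mu_j$ is at least $1$, which forces $\mu_k\le1$. So all singular values are at most $1$. Since $\Ric_N>0$, every $k$ has a $j$ with $K_{kj}>0$, and hence $\mu_k=1$.

Thus $f^*g_N=\lambda^2g$. This metric is complete because $\inf\lambda>0$. So $f$ is a covering, and $M$ is compact by Myers' theorem. Finally, $\scal_{\lambda^2g}=\lambda^{-2}\scal_g$ means that $\lambda^{(n-2)/2}$ is harmonic, hence constant.
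\end{proof}

\subsection{Cancelling curvature along thin sets}

Closed subsets of thin sets are thin. The main examples are the following.

\begin{lemma}\label{lem:examples}
A compact set $Y\subset N$ is thin if $\mathcal H^2(Y)=0$, or if $Y$ contains no non-constant rectifiable curve.
\end{lemma}

\begin{proof}
Let $T$ be a normal $2$-current supported in $Y$, and let $\varphi,x,y\in C^\infty(N)$. The current $\varphi T$ is again normal. It suffices to show that $(\varphi T)(dx\wedge dy)=0$.

The push-forward of $\varphi T$ under $(x,y)\colon N\to\R^2$ is a normal $2$-current in the plane, so it is given by a function of bounded variation. If $\mathcal H^2(Y)=0$, this function is supported in a Lebesgue null set and vanishes.

By Smirnov's theorem \cite{Smi}, a normal $1$-cycle in Euclidean space is a superposition of rectifiable curves lying in its support. In the second case we embed $N$ in Euclidean space and conclude that $\partial(\varphi T)=0$. Evaluating on $x\,dy$ proves the claim.
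\end{proof}

Thinness enters only through the next lemma. Its proof uses the Hahn--Banach duality between forms and currents, as in Sullivan's work \cite{Sul}.

\begin{lemma}\label{lem:cancel}
Let $Y$ be thin, and let $G$ be a Euclidean vector bundle over an open set $U\supset Y$. Let $(A_q)_{q\in Q}$ be a smooth family of metric connections on $G$, and let $\eta>0$. Then there is a smooth family of compactly supported forms $a_q\in\Omega^1(U,\so(G))$ with
\[
|a_q|<\eta\quad\text{on }U,\qquad|F_{A_q}+d_{A_q}a_q|<\eta\quad\text{on }Y.
\]
\end{lemma}

\begin{proof}
We first claim that the pairs $(\alpha,d\alpha)|_Y$, for $\alpha\in\Omega^1(N)$, are dense in the space of continuous sections of $(\Lambda^1\oplus\Lambda^2)T^*N$ over $Y$. A continuous functional on that space is a pair $(T_1,T_2)$ of currents of finite mass supported in $Y$. If it annihilates all $(\alpha,d\alpha)$, then $\partial T_2=-T_1$. So $T_2$ is normal. Hence $T_2=0$ and $T_1=0$, and the claim follows from the Hahn--Banach theorem.

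Fix $q$. Near $Y$, write $F_{A_q}=\sum_k\omega_k\otimes\xi_k$ as a finite sum, with $\omega_k\in\Omega^2(N)$ and smooth sections $\xi_k$ of $\so(G)$. Choose $\alpha_k$ such that $(\alpha_k,d\alpha_k)$ is close to $(0,-\omega_k)$ on $Y$, and put $a=\sum_k\alpha_k\otimes\xi_k$. Then
\[
F_{A_q}+d_{A_q}a=\sum_k(\omega_k+d\alpha_k)\otimes\xi_k-\sum_k\alpha_k\wedge d_{A_q}\xi_k .
\]
So both inequalities hold on $Y$ if the approximation is good enough. Now multiply $a$ by a cutoff function that equals $1$ near $Y$ and has compact support in $\{|a|<\eta\}$.

The two inequalities are open in $q$ and convex in $a$. A partition of unity on $Q$ therefore gives the family.
\end{proof}

\begin{proposition}\label{prop:correct}
Let $(A'_q)_{q\in Q}$ be a smooth family of metric connections on $E$. Let $Q_0\subset Q$ be closed, and let $O\subset N$ be open with $Z\cap\bar O$ thin. Assume that $\kappa(F_{A'_q})<\scal_N$ at $y\in Z$ whenever $q\in Q_0$ or $y\notin O$.

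Then there is a smooth family $(A_q)_{q\in Q}$ of admissible connections with $A_q=A'_q$ for $q\in Q_0$.
\end{proposition}

\begin{proof}
The set of $(q,y)\in Q\times Z$ at which the inequality fails is a compact subset of $(Q\setminus Q_0)\times O$. Choose a smooth $\zeta\colon Q\times N\to[0,1]$ that equals $1$ on this set and is supported in $(Q\setminus Q_0)\times O$. Then
\[
(1-\zeta)\,\kappa(F_{A'_q})<\scal_N\quad\text{on the compact set }Q\times Z .
\]
Take $a_q$ from Lemma \ref{lem:cancel}, applied to $(A'_q)$ and $Y=Z\cap\bar O$, and put $A_q=A'_q+\zeta a_q$. On $Z$ we obtain
\[
F_{A_q}=F_{A'_q}+\zeta\,d_{A'_q}a_q+d\zeta\wedge a_q+\zeta^2a_q\wedge a_q=(1-\zeta)F_{A'_q}+O(\eta).
\]
Since $\zeta$ was chosen before $\eta$, the family is admissible for small $\eta$.
\end{proof}

\subsection{Connections from conformal changes and spherical suspensions}

For the Levi-Civita connection we only know that $\kappa(R)\le\scal_N$. We now make this inequality strict outside $B$, at a small cost inside $B$. Let $I=\{0\}$ if $n$ is even, and $I=[-1,1]$ if $n$ is odd.

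\begin{proposition}\label{prop:start}
In Setup \ref{setup}, assume that $R>0$ and $w\not\equiv0$. For all small $\eps>0$ there is a smooth family $(A_s)_{s\in I}$ of metric connections on $E$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $F_{A_s}=(1-s^2)R+O(\eps)$ on $N$, and $\kappa(F_{A_s})\le\scal_N-\eps$ on $N\setminus B$. In particular, each $A_s$ is admissible.
\item Each $\D_{A_s}$ is invertible.
\item If $n$ is odd, then $A_1=d$ and $A_{-1}=u_0^{-1}\circ d\circ u_0$, where $u_0\colon\Sp^n\to\mathrm{Spin}(n+1)$ is the Clifford product $u_0(x)=p\cdot x$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\phi\in C^\infty(N)$ put
\[
\nabla^\phi_XY=\nabla_XY+d\phi(Y)X-\langle X,Y\rangle\grad\phi .
\]
This is the Levi-Civita connection of $e^{2\phi}g_N$, transported to $(TN,g_N)$ by rescaling. Its curvature $R^\phi$ is an algebraic curvature tensor. With $\Delta=\operatorname{div}\grad$,
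\[
\scal(R^\phi)=\scal_N-2(n-1)\Delta\phi-(n-1)(n-2)|d\phi|^2 .
\]
Choose a smooth $v\ge0$ with $\Delta v=1$ outside $B$, and set $\phi=\eps(1-s^2)v$. If $n$ is even, let $A_0=\nabla^\phi$.

If $n$ is odd, write the trivial connection on $E=T\Sp^n\oplus\R x$ as $(\nabla\oplus d)+\Theta$. Here $\Theta(X)(Y+tx)=tX-\langle X,Y\rangle x$. We define
\[
A_s=(\nabla^\phi\oplus d)+s\,e^\phi\,\Theta .
\]
For $s=\cos r$, this is the Levi-Civita connection of the spherical suspension of $e^{2\phi}g_{\Sp^n}$, restricted to the slice at height $r$. The form $e^\phi\Theta$ is closed with respect to $\nabla^\phi\oplus d$, because the Levi-Civita connection of $e^{2\phi}g_{\Sp^n}$ is torsion free. Also $\Theta\wedge\Theta=-R$, by the Gauss equation. So in both parities
\[
F_{A_s}=R^\phi-s^2e^{2\phi}R=(1-s^2)R+O\bigl(\eps(1-s^2)\bigr).
\]
For small $\eps$ this is a non-negative algebraic curvature tensor. Since $\phi\ge0$, Lemma \ref{lem:GS} gives
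\[
\kappa(F_{A_s})\le\scal(F_{A_s})\le(1-s^2)\bigl(\scal_N-2(n-1)\eps\bigr)\le\scal_N-\eps\quad\text{on }N\setminus B .
\]
This proves (a).

For (c), note that $\phi=0$ at $s=\pm1$. Hence $A_1=d$, and $A_{-1}$ is the conjugate of $d$ by the reflection in $x^\perp$. The rotation covered by $u_0(x)$ differs from this reflection by the constant reflection in $p^\perp$.

For (b), choose a compact connected smooth domain $\Omega\subset M$ containing $f^{-1}(B)$, such that $w$ does not vanish identically on $\Omega$. By the Poincar\'e inequality there is $c_0>0$ with
\[
\int_\Omega|dh|^2+wh^2\ge c_0\int_\Omega h^2\qquad\text{for all }h\in H^1(\Omega).
\]
By (a), \eqref{eq:W} and \eqref{eq:w}, we have $W_{A_s}\ge w-C\eps$ on $\Omega$ and $W_{A_s}\ge\frac14\lambda^2\eps$ outside $\Omega$. Here $C$ is independent of $\eps$ and $s$. Kato's inequality now gives, for compactly supported $\psi$,
\[
\|\D_{A_s}\psi\|^2\ge(c_0-C\eps)\int_\Omega|\psi|^2+\frac\eps4\inf\lambda^2\int_{M\setminus\Omega}|\psi|^2 .
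\]
This proves (b) for small $\eps$.
\end{proof}

\section{Rigidity for complete manifolds}\label{sec:rigid}

We work in Setup \ref{setup}. By Lemma \ref{lem:equality}, both theorems follow once we show that $w\equiv0$.

\subsection{Index formula in even dimensions}

\begin{proposition}\label{prop:index}
Let $n$ be even and let $A$ be admissible. Assume one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an $A$-parallel unit vector field on $N\setminus B$.
\item The set $Z$ is thin.
\end{enumerate}
Then $\ind\D_A=\pm\chi(N)\deg(f,p)$. In particular, the index is not zero.
\end{proposition}

\begin{proof}
The graded index of $\D_A$ is the difference of the usual chiral indices on $S_M\otimes f^*\Sigma^+$ and on $S_M\otimes f^*\Sigma^-$. In case (i), Clifford multiplication by the parallel field identifies these Dirac bundles outside the compact set $f^{-1}(B)$. Their Weitzenb\"ock terms are uniformly positive at infinity. By the relative index theorem \cite[Theorem 4.18]{GL}, the difference of the indices is the integral of the difference of the index forms:
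\[
\ind\D_A=\int_M\hat A(M)\wedge f^*\bigl(\ch\Sigma^+-\ch\Sigma^-\bigr)=\pm\int_Mf^*e(A).
\]
The Euler form $e(A)$ is supported in $B$ and has integral $\chi(N)$. This proves the formula in case (i).

In case (ii), choose a unit vector field $V$ on $N\setminus\{p\}$, and a metric connection on $TN$ for which $V$ is parallel outside $B$. Apply Lemma \ref{lem:cancel} to the bundle $V^\perp$ over $N\setminus B$, with $Y=Z$. Adding the resulting form gives a connection $A'$ with arbitrarily small curvature along $Z$, for which $V$ is still parallel outside $B$. So $A'$ is admissible and satisfies (i).

Proposition \ref{prop:correct}, with $O=N$ and $Q_0=\{0,1\}$, turns the linear path from $A$ to $A'$ into an admissible path with the same end points. By Corollary \ref{cor:index}, $\ind\D_A=\ind\D_{A'}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:GS}}

Since $\chi(N)\ne0$, the dimension is even. If $R>0$ and $w\not\equiv0$, then Proposition \ref{prop:start} gives an admissible connection with invertible Dirac operator. This contradicts Proposition \ref{prop:index}.

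Now assume that $df$ is bounded. Let $\nabla$ be the Levi-Civita connection of $N$, and define $\delta>0$ by $\delta^2=\frac18\inf\scal_g$. By Lemma \ref{lem:cancel} there is a connection $A=\nabla+a$ with $\sup_N|a|$ arbitrarily small and $\kappa(F_A)<\frac12\scal_N$ on $Z$. By \eqref{eq:W}, the operator $\D_A$ has gap $\delta$ at infinity. So it has no essential spectrum in $(-\delta,\delta)$.

As $df$ is bounded, we can also arrange that $\|\D_A-\D_\nabla\|<\delta$. The linear path between these operators then consists of Fredholm operators with a common domain. Hence $\ind\D_\nabla=\ind\D_A\ne0$, by Proposition \ref{prop:index}.

Let $\psi\ne0$ lie in the kernel of $\D_\nabla$. By \eqref{eq:w}, the inequality
\[
\|\D_\nabla\psi\|^2\ge\|\nabla\psi\|^2+\int_Mw|\psi|^2
\]
holds on $C_c^\infty$, hence on the domain of $\D_\nabla$. Therefore $\psi$ is parallel, so it has no zeros, and $w\equiv0$. \qed

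\subsection{Proof of Theorem \ref{thm:main}}

Let $N=\Sp^n$. Fix $r_0$ with $r_n<r_0<\min\{r,\frac\pi2\}$, and let $O=B_{r_0}(p)$. Then $Z\cap\bar O$ is thin. We may assume that $B\subset O$. Since nothing is known about $Z$ outside $O$, we need an explicit deformation there.

\begin{lemma}\label{lem:homotopy}
For every small $\eta>0$ there is a smooth homotopy $h_t\colon\Sp^n\to\Sp^n$, $t\in[0,1]$, with $h_0=\mathrm{id}$ and $h_1\equiv-p$ outside $B$, such that the following holds. If $y\notin O$, then $h_t(y)\notin O$, and
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|d_yh_t|\le1+\eta/\sin r_0$, or
\item the singular values of $d_yh_t$ are $(\mu,\dots,\mu,0)$ with $\mu\le1/\sin r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\theta,\omega)\in[0,\pi]\times\Sp^{n-1}$ be polar coordinates around $p$. A map $(\theta,\omega)\mapsto(\rho(\theta),\omega)$ has the singular value $|\rho'|$ once and the singular value $\sin\rho/\sin\theta$ with multiplicity $n-1$.

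Let $m$ be a smooth convex function with $m(x)=\max\{x,0\}$ for $|x|\ge\eta$. On $\{\theta\ge r_0\}$ we first use
\[
\rho_\tau(\theta)=\tau+m(\theta-\tau),\qquad r_0-\eta\le\tau\le\tfrac\pi2 .
\]
This starts at the identity, and $\rho_\tau(\theta)\ge\theta$. If $\theta\ge\tau-\eta$, then $\rho_\tau\le\theta+\eta$ and $0\le\rho_\tau'\le1$, which gives (i). If $r_0\le\theta<\tau-\eta$, then $\rho_\tau=\tau$, which gives (ii).

At $\tau=\frac\pi2$ the image lies in the closed hemisphere around $-p$. We continue by composing with the radial contractions of this hemisphere to its center. They are $1$-Lipschitz and act by homotheties on distance spheres, so they preserve (i) and (ii). Finally, we reparametrize the homotopy smoothly and extend it over $O$, starting at the identity and ending at a map that equals $-p$ outside $B$.
\end{proof}

Assume for a contradiction that $w\not\equiv0$. Let $(A_s)_{s\in I}$ be given by Proposition \ref{prop:start}, and put
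\[
A'_{s,t}=h_t^*A_s,\qquad(s,t)\in Q=I\times[0,1].
\]
If $n$ is odd, then $h_t^*E=E$, because $E$ is trivial. If $n$ is even, we identify $h_t^*E$ with $E$ by parallel transport along the curves $t\mapsto h_t(y)$.

We estimate the curvature at $y\notin O$, using Proposition \ref{prop:start} (a). In case (i) of Lemma \ref{lem:homotopy},
\[
\kappa(h_t^*F_{A_s})\le\Bigl(1+\frac{\eta}{\sin r_0}\Bigr)^2\bigl(n(n-1)-\eps\bigr).
\]
In case (ii), $h_t^*R$ is isometric to $\mu^2$ times the curvature tensor of $\Sp^{n-1}\times\R$. So Lemma \ref{lem:GS} gives
\[
\kappa(h_t^*F_{A_s})\le\frac{(n-1)(n-2)}{\sin^2r_0}+C\eps ,
\]
with $C$ independent of $\eps$ and $\eta$. Since $r_0>r_n$, we can choose first $\eps$ and then $\eta$ so that both bounds are less than $n(n-1)$.

Let $Q_0$ consist of the parameters with $t\in\{0,1\}$ or $s=\pm1$. For these, $A'_{s,t}$ is admissible. Indeed, for $t=0$ it equals $A_s$, for $t=1$ it is flat outside $B$, and for $s=\pm1$ it is flat everywhere. Proposition \ref{prop:correct} therefore yields an admissible family $(A_{s,t})$ that agrees with $(A'_{s,t})$ over $Q_0$.

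Suppose that $n$ is even. The operator $\D_{A_{0,0}}$ is invertible. The connection $A_{0,1}=h_1^*A_0$ has a parallel frame outside $B$, so its Dirac operator has non-zero index by Proposition \ref{prop:index} (i). This contradicts Corollary \ref{cor:index}.

Suppose that $n$ is odd, and put $u_t=u_0\circ h_t$. Then $A_{1,t}=d$ and $A_{-1,t}=u_t^{-1}\circ d\circ u_t$. So the operators $\D_{A_{s,t}}$ form a homotopy of loops with a gap at infinity. At $t=0$ they are invertible. By Corollary \ref{cor:sf}, the spectral flow at $t=1$ vanishes.

On the other hand, $A_{s,1}=d$ and $u_1=1$ outside $B$, so Proposition \ref{prop:oddrel} applies at $t=1$. Acting on $\Sigma^+$, the map $u_0$ represents a generator of $K^{-1}(\Sp^n)$, see \cite{ABS}. Hence $\ch(u_1)$ is a closed form, supported in $B$, with integral $\pm1$. Its components of degree less than $n$ have compactly supported primitives in a slightly larger ball, over which $f$ is proper. We conclude that
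\[
\sfl(\D_{A_{s,1}})=\pm\int_M\hat A(M)\wedge f^*\ch(u_1)=\pm\deg(f,p)\ne0 .
\]
This is again a contradiction.

Thus $w\equiv0$. Since $\Sp^n$ is simply connected, the covering in Lemma \ref{lem:equality} is an isometry. \qed

\subsection{Proof of Corollaries \ref{cor:star} and \ref{cor:ball}}

Let $U\subsetneq\Sp^n$ be non-empty, open and connected. The inclusion of $U$ has limit set $\partial U$, and it has degree $1$ at every point of $U$. Corollary \ref{cor:star} follows from Theorem \ref{thm:main} and Lemma \ref{lem:examples}, applied to a component of $\Sp^n\setminus Z$. The case $r>r_n$ of Corollary \ref{cor:ball} follows by taking $p$ to be the center of the ball.

Now let $r\le r_n$. Choose a smooth concave diffeomorphism $\theta\colon[0,\infty)\to[0,r)$ with $\theta(t)=t$ near $0$. Then $0<\theta'\le1$. The metric
\[
g=dt^2+\sin^2\theta(t)\,g_{\Sp^{n-1}}
\]
on $\R^n$ is smooth and complete, and $(t,\omega)\mapsto(\theta(t),\omega)$ is a $1$-Lipschitz diffeomorphism onto the ball of radius $r$. The formula for warped products gives
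\[
\scal_g=(n-1)\Bigl(n\,\theta'^2+\frac{n-2}{\sin^2\theta}\,(1-\theta'^2)-2\theta''\cot\theta\Bigr).
\]
Since $\theta''\le0$ and $\sin^2\theta\le\frac{n-2}n$, this is at least $n(n-1)$. \qed

\end{document}
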